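\documentclass{article}
\usepackage{amsmath,amssymb}
\title{{\bf A direct construction of logarithmic tensor categories
of modules for a vertex operator algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\boxtimes}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
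\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Lepowsky and Zhang that
a suitable category of generalized modules for a vertex operator
algebra is a vertex tensor category, and hence a braided tensor
category. The intermediate module of an operator product expansion is
taken to be the span of its coefficients. The logarithms are controlled
by the Cayley--Hamilton theorem, which reduces the pentagon axiom to
Laurent's theorem. The same argument treats $C_1$-cofinite modules.
\end{abstract}

\section{Introduction}

In this paper, we prove the main theorem of the logarithmic tensor
product theory of Huang, Lepowsky and Zhang \cite[Theorem 7.1]{HLZ1},
under its original hypotheses, by a direct method. We also prove its
algebraic version, for $C_1$-cofinite modules. No result of that theory
is used.

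Logarithms entered conformal field theory through the work of Gurarie
\cite{Gu}, and logarithmic intertwining operators were defined by Milas
\cite{Mil}. The theory of \cite{HLZ1} extends to these operators the
semisimple theory of \cite{HL1}, \cite{HL2} and \cite{H1}, and its
detailed proofs occupy the eight papers \cite{HLZ2}. There the
contragredient of a tensor product is identified inside
$(W_1\otimes W_2)^*$ by a compatibility condition. Associativity is then
obtained by verifying this condition, and a local grading restriction
condition, for the terms of certain weakly convergent series of
functionals. In \cite{H4}, Huang has generalized this method and applied
it to all $C_1$-cofinite modules.

The work closest to ours is that of Miyamoto \cite{Miy2}, who proves
associativity and the pentagon identity for $C_1$-cofinite modules.
He regards the coefficients of the expansion of a product at $z_1=z_2$
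as maps between the two remaining modules, and we do the same. The action
of the algebra on such maps goes back to Li \cite{Li} (see also
\cite{DLM}). Our differential equations are those of Huang \cite{H3}, in
the rescaled form of \cite{Miy2}. Domains attached to trees, and paths
between them, are used to study coherence by Moriwaki \cite{Mo}. The
arguments of \cite{Miy2} and \cite{Mo} depend on cofiniteness, which the
main theorem does not assume.

The simplification rests on three points.
\begin{enumerate}
\item The monodromy of a composite of intertwining operators in one of its
variables is induced by an endomorphism of an iterated tensor product.
It therefore satisfies a polynomial equation on each weight space (Lemma
\ref{tame}). Every such composite is then a finite combination of
ordinary Laurent series. This replaces the unique expansion sets of
\cite{HLZ1} and gives the pentagon axiom.
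\item One residue identity yields the Jacobi identities for both factors
of the iterate, and the module axioms for the intermediate space follow
by cancelling a polynomial (Proposition \ref{ope}). This replaces the
compatibility and expansion conditions.
\item The universal properties of two tensor products force the
intermediate module to lie in the category (Proposition \ref{inC}). In
particular, we do not need the uniform bound on logarithms that is added
to the hypotheses in Part VII of \cite{HLZ2}.
\end{enumerate}

We quote only elementary facts from \cite{FHL}, the local theory of a
Fuchsian system in one variable, and the classical relation between
ribbon braids, discs with holes and balanced categories. The form in
which we use the notion of vertex tensor category is spelled out in
Section 7. There we also show that the algebraic version
\cite[Theorem 7.2]{HLZ1} is false on one reading of its hypotheses, and
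we prove it on the other. We do not revisit the application to affine Lie
algebras.

\section{The setting}

We fix a vertex operator algebra $V$ of central charge $c$. A {\em weak
module} is a module for the underlying vertex algebra. It is a {\em
generalized module} if it is the direct sum of the generalized
eigenspaces $W_{[n]}$ of $L(0)$. By a {\em module} we always mean a
generalized module such that, for each $n\in\C$, $\dim W_{[n]}<\infty$ and
$W_{[n-k]}=0$ for large $k\in\N$. We write $W'$ for the contragredient
module and $\overline W=\prod_nW_{[n]}$.

Let $v\in V$ and let $f(t)$ be a rational function. If
$\sum_kc_k(t-p)^k$ is the Laurent expansion of $f$ at $p$, we put
$v[f]_p=\sum_kc_kv_k$. We define $v[f]_\infty$ in the same way from the
expansion $\sum_kc_kt^k$ at $\infty$; it acts on $\overline W$.

\begin{defi}{\rm
A (logarithmic) {\em intertwining operator of type
$\binom{W_3}{W_1\,W_2}$} is a linear map
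$w_1\otimes w_2\mapsto\Y(w_1,x)w_2\in W_3[\log x]\{x\}$, with exponents
bounded below in each class modulo $\Z$, which satisfies
$\frac d{dx}\Y(w_1,x)=\Y(L(-1)w_1,x)$ and the {\em Jacobi identity}
\begin{equation}\label{J}
v[f]_\infty\Y(w_1,x)w_2=\Y(v[f]_xw_1,x)w_2+\Y(w_1,x)v[f]_0w_2
\end{equation}
for $v\in V$ and $f=t^a(t-x)^b$, $a,b\in\Z$. For $z\in\C^\times$, a {\em
$P(z)$-intertwining map} is a linear map $W_1\otimes W_2\to\overline W_3$
satisfying (\ref{J}) with $x=z$.}
\end{defi}

The identities (\ref{J}) are the coefficients of the usual
delta-function identity. For $w\in W_1\otimes W_2$ we also write
$\Y(x)w$, and we let $L(0)$ act on $W_1\otimes W_2$ as a derivation.

\begin{lemma}\label{hom}
An intertwining operator among modules satisfies
$\Y(x)=x^{L(0)}\Y(1)x^{-L(0)}$. For each choice of $\log z$, the map
$\Y\mapsto\Y(z)$ is a bijection from intertwining operators to
$P(z)$-intertwining maps.
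\end{lemma}
\pf By (\ref{J}) with $v=\omega$ and $f=t$, the derivative property is
equivalent to
\begin{equation}\label{L0}
x\frac d{dx}\Y(x)w=L(0)\Y(x)w-\Y(x)L(0)w.
\end{equation}
Hence, for homogeneous $w$, the coefficient of $x^s$ has weight
$s+\wt w$. So $x^{-L(0)}\Y(x)x^{L(0)}$ is defined, and by (\ref{L0}) it is
constant. Conversely, conjugation by $x^{L(0)}$ multiplies $v_k$ by
$x^{\wt v-k-1}$. It therefore turns (\ref{J}) at $1$ into (\ref{J}) at $x$,
and the conjugated map satisfies (\ref{L0}). Conjugation by $z^{L(0)}$
passes in the same way between $1$ and $z$. \epfv

Taking $v=\omega$ and $f=1$ gives $[L(-1),\Y(w,x)]=\frac d{dx}\Y(w,x)$.
Taylor's theorem for the functions $z^s(\log z)^k$ then gives
\begin{equation}\label{taylor}
\Y(e^{yL(-1)}w,x)=\Y(w,x+y)=e^{yL(-1)}\Y(w,x)e^{-yL(-1)}.
\end{equation}

We shall use the two standard symmetries of intertwining operators:
skew-symmetry,
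\[
\Omega(\Y)(w_2,x)w_1=e^{xL(-1)}\Y(w_1,e^{\pi i}x)w_2,
\]
and the passage to the adjoint. They give natural bijections from type
$\binom{W_3}{W_1\,W_2}$ to the types $\binom{W_3}{W_2\,W_1}$ and
$\binom{W_2'}{W_1\,W_3'}$, respectively \cite[Sections 5.4, 5.5]{FHL}.
These come from the changes of variable $t\mapsto t-x$ and $t\mapsto1/t$ in
(\ref{J}), and the computations are unaffected by $\log x$.

A {\em tensor product} of $W_1$ and $W_2$ in a category of modules is an
object $W_1\bx W_2$ with an intertwining operator $\Y_\bx$ through which
every intertwining operator from $W_1\otimes W_2$ to an object factors by
a unique module map. By Lemma \ref{hom}, this is the same thing as a
$P(z)$-tensor product in the sense of \cite{HLZ1}, for any $z$, with
$w_1\bx_{P(z)}w_2=\Y_\bx(w_1,z)w_2$.

{\it From now on, $\cC$ is a full subcategory of the category of modules
which contains $V$, is closed under finite direct sums and quotients, and
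has tensor products.}

The universal property makes $\bx$ a bifunctor. The coefficients of
$\Y_\bx$ span a submodule, by (\ref{J}). This submodule is all of
$W_1\bx W_2$, since by uniqueness the quotient map is zero.

\section{Composites of logarithmic intertwining operators}

A {\em bracketing} $T$ of objects $W_1,\dots,W_n$ of $\cC$ is a planar
binary tree with these leaves. It determines an iterated tensor product
$\bx_T$ and a composite $\Y_T$ of the operators $\Y_\bx$, with one formal
variable $x_\nu$ for each vertex $\nu$. By induction, the coefficients of
$\Y_T$ span $\bx_T$, and any composite of the same shape in $\cC$ is the
image of $\Y_T$ under a module map. A {\em matrix element} of a composite
is obtained by inserting vectors and pairing with an element $w'$ of the
contragredient of the target.

Call a series $\sum c_{s,k}x^s(\log x)^k$ in $x=(x_1,\dots,x_m)$ {\em
tame} if only finitely many $k\in\N^m$, and finitely many classes of
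$s\in\C^m$ modulo $\Z^m$, occur in it. (Convergent series of this kind are
familiar from the theory of Nilsson functions.) Let $\tau_j$ be the
substitution $x_j\mapsto e^{2\pi i}x_j$. It acts on
$x_j^s\,\C[\log x_j]$ as $e^{2\pi is}$ times a translation of $\log x_j$.
So a series whose coefficient of each $x^s$ is polynomial in the
logarithms is tame exactly when it is annihilated by
$P(\tau_1),\dots,P(\tau_m)$ for some nonzero polynomial $P$.

\begin{lemma}\label{tame}
Every matrix element of a composite of intertwining operators in $\cC$
is tame.
\end{lemma}
\pf It suffices to treat $\Y_T$. Since $\Y_\bx(e^{2\pi i}x)$ is an
intertwining operator, it equals $D\Y_\bx(x)$ for an endomorphism $D$. By
functoriality, $\tau_\nu\Y_T=D_\nu\Y_T$ for an endomorphism $D_\nu$ of
$\bx_T$. The functional $w'$ is supported on finitely many weight spaces,
on which all the $D_\nu$ satisfy a common polynomial equation $P=0$. Then
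$P(\tau_\nu)\langle w',\Y_T\rangle=\langle w',P(D_\nu)\Y_T\rangle=0$. \epfv

\begin{lemma}\label{laurent}
Let $D\subset(\C^\times)^m$ be a connected open set invariant under
rotation of each variable, and let $U$ be a connected complex manifold.
Let $F$ be an analytic function of $(\log x,y)$, for $x\in D$ and $y\in U$.
Suppose that for some nonzero polynomial $P$ all the functions
$P(\tau_j)F$ vanish on a nonempty open set. Then $F$ is the sum of a
unique tame series in $x$ which has coefficients analytic in $y$ and
converges absolutely and locally uniformly.
\end{lemma}
\pf The functions $P(\tau_j)F$ vanish identically. Decompose $F$ into
generalized eigenfunctions of $\tau_1$. After dividing one of them by a
power of $x_1$, we may suppose that $(\tau_1-1)^{k+1}F=0$. Then
$G=(\tau_1-1)^kF/k!(2\pi i)^k$ is $\tau_1$-invariant, and
$F-(\log x_1)^kG$ is annihilated by $(\tau_1-1)^k$. These operations
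commute with the other $\tau_j$. By induction, $F$ is a finite sum
$\sum x^r(\log x)^kF_{r,k}$ with $F_{r,k}$ single-valued and $r$ in a fixed
set of representatives modulo $\Z^m$, and the same operations show that the
$F_{r,k}$ are unique. Apply Laurent's theorem to each $F_{r,k}$. \epfv

For a product of $n-1$ intertwining operators, put $x_n=0$ and write
\[
\varphi(w',e)=\langle w',\Y_1(w_1,x_1)\cdots\Y_{n-1}(w_{n-1},x_{n-1})w_n
\rangle,\qquad e=w_1\otimes\cdots\otimes w_n.
\]
We write $a^{(i)}$ for an operator $a$ acting on the $i$th factor of $e$,
and $a^*$ for the transpose of $a$.

\begin{lemma}\label{ward}
If $f$ is a product of integral powers of $t-x_1,\dots,t-x_n$, then
\[
\varphi(v[f]_\infty^*w',e)=\sum_{i=1}^n\varphi(w',v[f]_{x_i}^{(i)}e),
\]
where rational functions are expanded in $|x_1|>\cdots>|x_{n-1}|>0$.
\end{lemma}
\pf Apply (\ref{J}) to $\Y_i$, expanding the powers of $t-x_j$ in $t/x_j$
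for $j<i$ and in $x_j/t$ for $j>i$. Each monomial receives finitely many
contributions, because the intermediate modules are lower truncated. The
last term for $\Y_i$ equals the left-hand side for $\Y_{i+1}$, since both
use the expansion of $f$ in $|x_i|>|t|>|x_{i+1}|$. So the identities
telescope. \epfv

We now recall the analytic hypotheses of \cite{HLZ1}. At positive real
points we always use real logarithms. By Lemma \ref{tame} and
interpolation in the arguments of the variables, it does not matter for
absolute convergence whether terms differing only in their logarithms
are grouped together.

\begin{description}
\item[Convergence condition] All matrix elements of products in $\cC$
converge absolutely for $|z_1|>\cdots>|z_{n-1}|>0$. They extend to
multivalued analytic functions on the region where
$z_1,\dots,z_{n-1},0$ are distinct.

\item[Convergence and extension property for products] For each product
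of two operators in $\cC$ there is an integer $N$ such that each function
$\langle w',\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle$, for homogeneous vectors,
is given by a convergent series for $|z_1|>|z_2|>0$ and extends to
$|z_2|>|z_0|>0$ as a finite sum of terms
\[
z_2^rz_0^s(\log z_2)^i(\log z_0)^jg(z_0/z_2),\qquad\wt w_1+\wt w_2+s>N.
\]
Here $z_0=z_1-z_2$, $r$ and $s$ are real, and $g$ is analytic in the unit
disc.

\item[Convergence and extension property for iterates] In the same way,
each series $\langle w',\Y^1(\Y^2(w_1,z_0)w_2,z_2)w_3\rangle$ converges for
$|z_2|>|z_0|>0$ and extends to $|z_1|>|z_2|>0$ as a finite sum of terms
\[
z_1^rz_2^s(\log z_1)^i(\log z_2)^jg(z_2/z_1),\qquad\wt w_2+\wt w_3+s>N.
\]
\end{description}

We shall need only the following consequence.

\begin{description}
\item[Extension condition] For each product of two operators in $\cC$
there is an $N$ such that, for homogeneous $w_1,w_2$ and all $w_3,w'$, the
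function
\begin{equation}\label{Fu}
\langle w',\Y_1(w_1,1+u)\Y_2(w_2,1)w_3\rangle
\end{equation}
is, for small $u>0$, the sum of an absolutely convergent tame series in
$u$ whose exponents satisfy $\re(\wt w_1+\wt w_2+s)>N$.
\end{description}

\begin{lemma}\label{either}
Suppose that the convergence condition holds and that all weights are
real. Then either convergence and extension property implies the
extension condition, with real exponents.
\end{lemma}
\pf For products, set $z_2=1$. For iterates, (\ref{taylor}) gives
\[
\Omega(\Y_1)\bigl(\Omega(\Y_2)(w_3,z_0)w_2,z_2\bigr)w_1
=e^{z_1L(-1)}\Y_1(w_1,e^{\pi i}z_1)\Y_2(w_2,e^{\pi i}z_0)w_3.
\]
This holds first formally, and then, by absolute convergence, for
$0<z_0<z_2/2$. The right-hand side and the assumed extension of the
left-hand side are analytic for all $z_0,z_2>0$, so they agree there. Set
$z_0=1$ and $z_2=u$, and remove the factors $e^{\pi i}$ by Lemma \ref{hom}.
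The remaining factor $e^{(1+u)L(-1)}$ can be inverted, and its inverse acts
on $w'$ by a polynomial in $u$. \epfv

\section{The associativity isomorphism}

{\it In this section we assume the convergence and extension conditions.}

Fix a product of $\Y_1$ and $\Y_2$ in $\cC$, with target $W_4$, and put
\[
H=\Hom(W_3,\overline W_4)=(W_4'\otimes W_3)^*.
\]
The expansions of the functions (\ref{Fu}) are unique, and hence linear in
the four vectors. Writing $x$ for $u$, we assemble them into a series
$\cZ(w_1,x)w_2$ in $x$ and $\log x$ with coefficients in $H$. {\em Let
$M\subset H$ be the span of all these coefficients.} For $\phi\in H$ and
$f\in\C[t^{\pm1},(t-1)^{-1}]$, define
\[
v\{f\}\phi=v[f]_\infty\circ\phi-\phi\circ v[f]_0,\qquad
v_k\phi=v\{(t-1)^k\}\phi.
\]

\begin{propo}\label{ope}
The operators $v_k$ make $M$ a weak module. The series $\cZ$ satisfies the
Jacobi identity and the derivative property. The evaluation map
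$I:M\otimes W_3\to\overline W_4$ satisfies (\ref{J}) with $x=1$.
\end{propo}
\pf The derivative property follows by differentiating (\ref{Fu}). Apply
Lemma \ref{ward} at the points $1+u$, $1$, $0$, and expand in $u$. For
$f=t^a(t-1-x)^b(t-1)^k$ we obtain
\begin{equation}\label{master}
v\{f\}\cZ(w_1,x)w_2=\cZ(v[f]_{1+x}w_1,x)w_2+\cZ(w_1,x)v[f]_1w_2,
\end{equation}
where on the left $f$ is expanded in nonnegative powers of $x$.

For $a=0$, this is (\ref{J}) for $\cZ$ and the function
$f(t+1)=t^k(t-x)^b$. In particular,
\begin{equation}\label{comm}
v_k\cZ(w_1,x)w_2=\sum_{j\ge0}\binom kjx^{k-j}\cZ(v_jw_1,x)w_2
+\cZ(w_1,x)v_kw_2.
\end{equation}
So $M$ is stable under the $v_k$, and $Y({\bf1},y)=1$ on $M$. The finitely
many series $\cZ(v_jw_1,x)w_2$ have exponents bounded below, so each element
of $M$ is annihilated by $v_k$ for large $k$. Taking $b=K$ large shows also
that
\begin{equation}\label{local}
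(y-x)^K\bigl(Y(v,y)\cZ(w_1,x)-\cZ(w_1,x)Y(v,y)\bigr)=0,
\end{equation}
with $K$ depending only on $v$ and $w_1$.

For $v,\tilde v\in V$ and $n\in\Z$, consider
\begin{align*}
J={}&(y_1-y_2)^nY(v,y_1)Y(\tilde v,y_2)
-(-y_2+y_1)^nY(\tilde v,y_2)Y(v,y_1)\\
&-\Res_{y_0}y_0^ny_2^{-1}\delta\Bigl(\frac{y_1-y_0}{y_2}\Bigr)
Y(Y(v,y_0)\tilde v,y_2).
\end{align*}
The Jacobi identity for a module says that $J=0$. Only finitely many
vertex operators occur in $J$. So, by (\ref{local}), for
$q=(y_1-x)^K(y_2-x)^K$ with $K$ large,
\[
qJ\cZ(w_1,x)w_2=q\cZ(w_1,x)Jw_2=0.
\]
If $J\cZ(w_1,x)w_2$ were nonzero, its lowest power of $x$ in some class
modulo $\Z$ would survive multiplication by $q$, being merely multiplied by
$(y_1y_2)^K$. Hence $J=0$ on $M$, and $M$ is a weak module.

Finally take $b=0$, so that $f=\sum_{j\ge0}\binom aj(t-1)^{k+j}$ near $t=1$.
The right-hand side of (\ref{master}) for $f$ is the corresponding sum of
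the right-hand sides for the functions $(t-1)^{k+j}$, and each power of $x$
receives finitely many contributions. Thus $v\{f\}\phi=v[f]_1\phi$ for
$\phi\in M$, which is (\ref{J}) for $I$. \epfv

In particular, $\cZ$ satisfies (\ref{L0}). So $x\frac d{dx}$ acts on
$\cZ(x)x^{L(0)}w$ as $L(0)$, that is,
\begin{equation}\label{mn}
\cZ(x)x^{L(0)}w=\sum_{\re n>N}\ \sum_{k\ge0}
x^n\frac{(\log x)^k}{k!}(L(0)-n)^km_n(w)
\end{equation}
for certain $m_n(w)\in M$. For homogeneous $w$, the vector $m_n(w)$ is the
coefficient of $x^{n-\wt w}(\log x)^0$ in $\cZ(x)w$.

\begin{description}
\item[Factorization condition] For each product in $\cC$, we have
$\cZ=\eta\circ\Y_\bx$ for a homomorphism $\eta:W_1\bx W_2\to M$.
\end{description}

\begin{propo}\label{inC}
Suppose that $\cC$ is closed under submodules and contragredients, that
each object has countably many weights, and that all weights and all
exponents of $\cZ$ are real. Suppose also that $\cC$ contains every
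finitely generated generalized module whose weights are real and bounded
below. Then $M$ is an object of $\cC$ and $\cZ$ is an intertwining
operator. In particular, the factorization condition holds.
\end{propo}
\pf {\em Step 1: $M$ is a generalized module.} Let $M_n$ be the
$\C[L(0)]$-span of the vectors $m_n(w)$. It has countable dimension, and
$v_kM_n\subset M_{n+\wt v-k-1}$ by (\ref{comm}). The logarithm-free part of
the Jacobi identity for $\cZ$ says that $w\mapsto(m_n(w))_n$ satisfies
(\ref{J}) with $x=1$. (Such logarithm-free parts are studied in \cite{T}.)

Suppose that $L(0)$ is not locally finite on $M_n$. Then there is a
nonzero linear map from $M_n$ to the field $\C(\zeta)$ carrying $L(0)$ to
multiplication by $\zeta$. The functions in its image have only countably
many poles in all. Evaluating at a suitable real number $h$, {\em which we
choose not to be a weight of $W_1\bx W_2$}, gives a nonzero
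$\lambda\in M_n^*$ with $\lambda\circ L(0)=h\lambda$.

The contragredient formula makes $\coprod_{k\in\Z}M_{n+k}^*$ a weak module;
the proof of \cite[Theorem 5.2.1]{FHL} uses only that the grading is
bounded below. The submodule $U$ generated by $\lambda$ is a generalized
module with $U_{[h+k]}\subset M_{n+k}^*$. Hence $U$ and $U'$ are objects of
$\cC$. The restriction maps $M_{n+k}\to U'_{[h+k]}$ commute with $V$, so they
turn $w\mapsto(m_{n+k}(w))_k$ into a $P(1)$-intertwining map with values in
$\overline{U'}$. Its component of weight $h$ is nonzero because
$\lambda\ne0$. But it factors through $W_1\bx W_2$, contrary to the choice of
$h$.

Thus each $m_n(w)$ lies in a finite-dimensional $L(0)$-stable space, whose
points are separated by finitely many elements of $W_4'\otimes W_3$. Paired
with any one of these, (\ref{mn}) is tame. Hence $(L(0)-n)^km_n(w)=0$ for
large $k$. So $M$ is a generalized module with real weights greater than
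$N$, and $\cZ$ is an intertwining operator.

{\em Step 2: $M$ lies in $\cC$.} Put $G=(W_3\bx W_4')'$. For $U$ in $\cC$, the
symmetries of Section 2 naturally identify the intertwining operators of
type $\binom{W_4}{U\,W_3}$ with those of type $\binom{U'}{W_3\,W_4'}$, and
hence with $\Hom_V(U,G)$. So there is a $P(1)$-intertwining map
$G\otimes W_3\to\overline W_4$ through which all those defined on
$U\otimes W_3$ factor. Regarded as a map $j:G\to H$, it commutes with the
$v_k$, by (\ref{J}). Every finitely generated submodule $U$ of $M$ is an
object of $\cC$, and factoring the restriction of $I$ shows that
$U\subset j(G)$. Hence $M$ is a submodule of the quotient $j(G)$ of $G$.
\epfv

\begin{theo}\label{assoc}
Assume also the factorization condition. There is a unique natural
isomorphism $\cA:(W_1\bx W_2)\bx W_3\to W_1\bx(W_2\bx W_3)$ such that
\begin{equation}\label{A}
\cA\,\Y_\bx(\Y_\bx(w_1,z_0)w_2,z_2)w_3=\Y_\bx(w_1,z_1)\Y_\bx(w_2,z_2)w_3
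\end{equation}
for $z_1>z_2>z_0=z_1-z_2>0$. The iterate converges absolutely for
$|z_2|>|z_0|>0$.
\end{theo}
\pf Apply the above to the product on the right of (\ref{A}). By
Proposition \ref{ope}, $I\circ(\eta\otimes1)$ is a $P(1)$-intertwining map
on $(W_1\bx W_2)\otimes W_3$, so it equals $\cA\,\Y_\bx(1)$ for a module map
$\cA$. By the definition of $\cZ$, (\ref{A}) holds for $z_2=1$ and small
$z_0$. By Lemma \ref{hom} it holds for small $z_0/z_2$, and by Lemma
\ref{laurent} the series on the left converges to the continuation of the
product throughout $|z_2|>|z_0|>0$. Uniqueness and naturality follow
because expansions are unique and the coefficients of the iterate span.

A functional vanishing on the image of $\cA$ annihilates the product, and
so it annihilates all the coefficients of the product. Hence $\cA$ is
surjective. Skew-symmetry gives $X\bx Y\cong Y\bx X$, so the map $\cA$ for
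$W_3,W_2,W_1$ provides a surjection in the opposite direction. Since weight
spaces are finite dimensional, $\cA$ is an isomorphism. \epfv

\section{The coherence properties}

{\it In this section we assume the convergence, extension and
factorization conditions.}

Place $W_i$ at the point $z_i$. For a vertex $\nu$ of a bracketing $T$, put
$x_\nu=z_i-z_j$, where $i$ and $j$ are the last leaves of the left and right
branches at $\nu$. These are coordinates on configurations with $z_n=0$.
Let $D_T$ be the region in which all $x_\nu$ are nonzero and
$|x_\nu|<|x_\mu|/3$ whenever $\nu$ is a child of $\mu$. Summing a geometric
series shows that the $z_i$ are distinct on $D_T$, and that
$z_1>\cdots>z_n$ when all $x_\nu$ are positive.

Let $F$ be a multivalued analytic function of distinct points
$z_1,\dots,z_n$ with $z_n=0$, with a chosen branch on the real chamber
$z_1>\cdots>z_n$. We say that $F$ {\em has expansion $S$ at $T$} if the tame
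series $S$ converges absolutely to $F$ on $D_T$.

\begin{propo}\label{move}
Let $T'$ be obtained from $T$ by replacing a sub-bracketing $X(YZ)$ by
$(XY)Z$, and let $\alpha:\bx_{T'}\to\bx_T$ be induced by $\cA$. If $F$ has
expansion $\langle w',\Y_Te\rangle$ at $T$, then it has expansion
$\langle w',\alpha\Y_{T'}e\rangle$ at $T'$.
\end{propo}
\pf The two trees have the same variables, except at the two affected
vertices. There $T$ has variables $x_1,x_2$, say, and $T'$ has $x_0=x_1-x_2$
and $x_2$. Call the common variables $y$. The coefficients of a monomial
$y^s(\log y)^k$ in the two series are corresponding matrix elements of the
two sides of (\ref{A}). They are therefore expansions of one multivalued
function $G_{s,k}$ on the region $x_0x_1x_2\ne0$.

In this region choose relatively compact products of annuli
$B\subset\{|x_2|<|x_1|/3\}$ and $B'\subset\{|x_0|<|x_2|/3\}$. Choose a
connected, relatively compact open set $U$ containing $B$, $B'$ and a
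segment joining them on which $x_0,x_2>0$. Merge the two affected vertices,
and let $\delta(\mu)$ be the depth of a vertex $\mu$ minus that of the merged
vertex. Let $D$ be the product of the annuli
$\frac12\varepsilon^{\delta(\mu)}<|y_\mu|<2\varepsilon^{\delta(\mu)}$. For small
$\varepsilon$, the points $z_i$ are distinct on $D\times U$, and
$D\times B\subset D_T$, $D\times B'\subset D_{T'}$.

Over $D\times B$, a polynomial in each monodromy operator $\tau_\mu$ of the
variables $y$ annihilates $F$. So Lemma \ref{laurent} expands $F$ in $y$
over the whole universal cover of $U$. The coefficients equal $G_{s,k}$ over
$B$, and hence everywhere. Over $B'$ we therefore have
\[
F=\sum_{s,k}G_{s,k}\,y^s(\log y)^k,
\]
where $G_{s,k}$ is the sum of the corresponding part of
$\langle w',\alpha\Y_{T'}e\rangle$. This last series is tame by Lemma
\ref{tame}. So a single polynomial in the monodromy of $x_0$, or of $x_2$,
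annihilates every $G_{s,k}$, and therefore annihilates $F$. Lemma
\ref{laurent} now gives an expansion of $F$ on $D_{T'}$, and by uniqueness it
is the stated one. \epfv

Define $\cR:W_1\bx W_2\to W_2\bx W_1$ and $l:V\bx W\to W$ by
\[
\cR\,\Y_\bx(w_1,x)w_2=e^{xL(-1)}\Y_\bx(w_2,e^{\pi i}x)w_1,\qquad
l\,\Y_\bx(v,x)w=Y(v,x)w,
\]
and put $r=l\circ\cR$ and $\theta=e^{2\pi iL(0)}$. Since $\Omega$ is a natural
bijection, $\cR$ is an isomorphism. So is $l$. Indeed, for any intertwining
operator $\Y$ on $V\otimes W$, the operator $\Y({\bf1},x)$ is constant, and by
(\ref{J}) it is a module map with $\Y(v,x)=\Y({\bf1},x)Y(v,x)$. Thus $Y$
itself is universal.

\begin{theo}\label{braided}
These data make $\cC$ a braided tensor category with unit $V$ and twist
$\theta$.
\end{theo}
\pf {\em Pentagon.} Let $F$ be a matrix element of the product attached to
$W_1(W_2(W_3W_4))$. It is a multivalued function by the convergence
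condition. Apply Proposition \ref{move} along the two sides of the
pentagon, which end at $T'=((W_1W_2)W_3)W_4$. If $\alpha_1$ and $\alpha_2$
are the two composites, then both series
$\langle w',\alpha_i\Y_{T'}e\rangle$ are expansions of $F$ at $T'$, so they
are equal. The coefficients of $\Y_{T'}$ span, so $\alpha_1=\alpha_2$.

{\em Hexagons.} For a bracketing $T$ of three modules in any order, with
last leaf $j$, put $\Phi_T=e^{z_jL(-1)}\Y_T$. By Theorem \ref{assoc} this
defines a multivalued function of three distinct points, with a chosen
branch on the real chamber ordered as in $T$. Let $g:\bx_T\to\bx_{T'}$ be an
instance of $\cA$, or of $\cR$ at a vertex $\nu$. Attach to $g$ the constant
path in the first case. In the second, attach the path in $D_T$ along which
$x_\nu$ turns clockwise through $\pi$ and the other variable is fixed. Then
\begin{equation}\label{mono}
\mbox{$g\Phi_T$, continued along the path of $g$, equals $\Phi_{T'}$.}
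\end{equation}
For $\cA$ this is (\ref{A}). For $\cR$ at the root it is the definition of
$\cR$, and at the other vertex it is that definition together with
(\ref{taylor}). By (\ref{mono}) and the spanning property, a composite of
such maps and their inverses is determined by the braid that its path
describes. The two sides of each hexagon describe the same braid.

{\em Triangle.} Put $w_2={\bf1}$ in (\ref{A}) and apply $1\bx l$. The result is
\[
\Y_\bx(w_1,z_2+z_0)w_3=\Y_\bx(e^{z_0L(-1)}w_1,z_2)w_3
=(r\bx1)\Y_\bx(\Y_\bx(w_1,z_0){\bf1},z_2)w_3.
\]
Since $r$ is an isomorphism, the coefficients of the series
$\Y_\bx(w_1,x){\bf1}$ span $W_1\bx V$. Hence $(1\bx l)\cA=r\bx1$.

{\em Twist.} We have $\cR^2\Y_\bx(x)=\Y_\bx(e^{2\pi i}x)$, so Lemma \ref{hom}
gives $\theta=\cR^2(\theta\bx\theta)$ on $W_1\bx W_2$. Also $\theta=1$ on $V$.
\epfv

\section{Differential equations and $C_1$-cofinite modules}

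Let $C_1(W)$ be the span of the vectors $v_{-1}w$ with $v$ homogeneous of
positive weight. A module $W$ is {\em $C_1$-cofinite} if
$\dim W/C_1(W)<\infty$. By induction on weights, such a module is generated
by a graded complement of $C_1(W)$. Let $\deg w\in\N$ be the difference
between $\wt w$ and the lowest weight of $W$ congruent to it. The space of
vectors of each degree is then finite dimensional.

\begin{propo}\label{cof}
If all objects of $\cC$ are $C_1$-cofinite, then the convergence and
extension conditions hold. Moreover, the weak module $M$ of Section 4 is a
module and $\cZ$ is an intertwining operator.
\end{propo}
\pf {\em The equations.} Use the notation of Lemma \ref{ward}, and grade
$E=W_1\otimes\cdots\otimes W_n$ by total degree. Choose $d$ so that each
tensor of degree greater than $d$ is a sum of tensors with a factor in some
$C_1(W_i)$. Let $X$ be the sum of the weight spaces of weights $h,h-1,\dots$
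in the contragredient of the target, for some $h$; it is finite
dimensional. Put $\psi(w',e)=u^{\deg e}\varphi(w',e)$, where $u$ is a
parameter. Lemma \ref{ward} with $f=(t-x_i)^{-1}$ gives
\begin{align}
\psi(w',v_{-1}^{(i)}e)={}&u^{\wt v}\sum_{k\ge0}x_i^k\,\psi(v_{-1-k}^*w',e)
\nonumber\\
&+\sum_{j\ne i}\sum_{k\ge0}\Bigl(\frac u{x_i-x_j}\Bigr)^{k+1}
\psi(w',v_k^{(j)}e).\label{red}
\end{align}
For $\wt v>0$, the tensors on the right have smaller degree than the one on
the left, and $v_{-1-k}^*$ preserves $X$. Let $\Psi$ be the finite vector
obtained by restricting $\psi$ to $X\otimes E_{\le d}$. Iterating (\ref{red})
expresses each $\psi(w',e)$, $w'\in X$, in terms of $\Psi$, with coefficients
polynomial in $u$, the $x_i$ and the $u/(x_i-x_j)$. The derivative property
says that $u\,\partial\psi(w',e)/\partial x_i=\psi(w',L(-1)^{(i)}e)$. Hence
\begin{equation}\label{pfaff}
u\frac{\partial\Psi}{\partial x_i}=A_i\Psi\qquad(i<n),
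\end{equation}
where the matrices $A_i$ have entries of the same kind.

{\em Convergence.} We use induction on $n$; for $n=2$ the series are
finite. Replace $x_j$ by $ux_j$ for all $j\ge2$. Then (\ref{pfaff}) gives
\[
u\frac{d\Psi}{du}=\Bigl(\deg+\sum_{2\le j<n}x_jA_j\Bigr)\Psi
=\sum_{l\ge0}B_lu^l\,\Psi.
\]
No negative power of $u$ occurs, since $u/(x_i-x_j)$ has become either
$1/(x_i-x_j)$ or $\pm u/(x_1-ux_j)$. Write $\Psi=\sum_su^sp_s(\log u)$. The
exponents lie in finitely many sets $s_0+\N$ and the polynomials $p_s$ have
bounded degree, by Lemma \ref{tame}. We have
\begin{equation}\label{rec}
(s+\partial-B_0)p_s=\sum_{l\ge1}B_l\,p_{s-l},\qquad\partial=d/d\log u.
\end{equation}

Fix $r_1>\cdots>r_{n-1}>0$, and give a tame series in the $x_j$ the norm
$\sum|c_{a,k}|r^{\re a}$. The coefficients of $p_s$ are finite sums of
monomials in $x_1$ and $\log x_1$ times matrix elements of the shorter
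product. By induction they have finite norm. Also $\|B_l\|\le C\rho^{-l}$
for some $\rho>1$. Put $b_m=\rho^m\|p_{s_0+m}\|$. Then (\ref{rec}) gives
\[
b_m\le\frac{C'}m\,(b_0+\cdots+b_{m-1})
\]
for large $m$. So $b_m$ grows at most polynomially, and
$\sum_s\|p_s\|<\infty$. Setting $u=1$ proves absolute convergence. The sum
satisfies the linear system (\ref{pfaff}), whose coefficients are analytic
where the points are distinct. It therefore continues along every path in
that region.

{\em Extension.} Take $n=3$, $x_1=1+u$ and $x_2=1$. Now
$u\,d\Psi/du=(\deg+A_1)\Psi$, with a matrix analytic for $|u|<1$. By the
theory of singularities of the first kind \cite[Chapter 4]{CL}, $\Psi$ is a
convergent tame series with exponents bounded below. It satisfies a
recursion of the form (\ref{rec}).

The first sum in (\ref{red}) vanishes at $u=0$, and the second does not
alter $w'$. So $B_0$ acts only on $E_{\le d}$, and its minimal polynomial $Q$
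does not depend on $X$. By (\ref{rec}), $Q(s+\partial)p_s$ is a combination of
the earlier $p_{s-l}$ and their derivatives. Thus the degree of $p_s$ exceeds
the earlier degrees by at most the multiplicity of $s$ as a root of $Q$,
where $\deg0=-1$. Let $S$ be the set of roots of $Q$. We conclude that, for
{\em every} $w'$, the function (\ref{Fu}) has exponents in $S-\deg e+\N$ and
logarithmic degree less than $\deg Q$.

These bounds can be made independent of $w_3$. For large $K$, put
$q(y)=(y-1-u)^K(y-1)^K$. By Lemma \ref{ward},
\[
q(y)\varphi(w',w_1\otimes w_2\otimes Y(v,y)w_3)
=q(y)\varphi(Y(v,y)^*w',w_1\otimes w_2\otimes w_3).
\]
The series $Y(v,y)w_3$ is lower truncated, and $q(0)$ is invertible at $u=0$.
Hence bounds valid for $w_3$ and all $w'$ remain valid for $v_kw_3$. As $W_3$
is finitely generated, the extension condition follows. By (\ref{mn}), it
also follows that $M$ is a generalized module with weights in finitely many
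sets $h+\N$, and that $\cZ$ is an intertwining operator.

{\em Finiteness} (cf.\ \cite{N}, \cite{Miy1}). Apply (\ref{J}) to $\cZ$ with
$f=t^{-1}$ and $f=(t-x)^{-1}$. As in (\ref{red}), modulo $C_1(M)$ every
$\cZ(x)w$ is a $\C[x^{\pm1}]$-combination of finitely many fixed series. So
$M/C_1(M)$ has finite-dimensional weight spaces. Since
$C_1(M)_{[n]}=\sum_{k>0}(V_{(k)})_{-1}M_{[n-k]}$, induction shows that $M$ has
too. \epfv

\section{Vertex and braided tensor category structures}

Let $K(n)$ be the moduli space of spheres with one negatively oriented
puncture, $n$ ordered positively oriented punctures, and local coordinates
at the punctures \cite{H2}. Let $Q_1\infty_iQ_2$ denote the sphere obtained,
when this is possible, by sewing $Q_2$ to the $i$th puncture of $Q_1$.

In \cite[Definition 4.1]{HL1}, a vertex tensor category has a bifunctor for
each point of the line bundle $\tilde K^c(2)$ over $K(2)$, with
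associativity, commutativity, unit and parallel transport isomorphisms
subject to coherence axioms. We use the following formulation, which treats
all $n$ at once and requires all diagrams to commute. The data are:
\begin{enumerate}
\item a functor $\bx_Q:\cC^n\to\cC$ for each $Q\in K(n)$, equal to $V$ for
$n=0$ and to the identity functor for the identity element of $K(1)$;
\item a natural isomorphism $\bx_Q\to\bx_{Q'}$ for each path from $Q$ to $Q'$;
\item a natural isomorphism for each relabelling of the punctures;
\item a natural isomorphism $\bx_{Q_1}\circ_i\bx_{Q_2}\to\bx_{Q_1\infty_iQ_2}$
for each sewing.
\end{enumerate}
{\em Coherence} means that a composite of these isomorphisms and their
inverses, applied anywhere within sewn expressions, depends only on its
source, its target and the homotopy class of the path traced in $K(n)$. The
associativity and unit isomorphisms are composites of those in (4), and the
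commutativity isomorphisms come from (2) and (3). A point of
$\tilde K^c(n)$ is assigned the functor of its image in $K(n)$.

\begin{theo}\label{main}
Let $\cC$ be a full subcategory of the category of modules which contains
$V$ and is closed under finite direct sums, submodules, quotients and
contragredients. Suppose that the weights of each object form a discrete
set of real numbers, and that:
\begin{enumerate}
\item any two objects have a $P(z)$-tensor product in $\cC$;
\item every finitely generated generalized module whose weights are real
and bounded below is an object of $\cC$;
\item the convergence and extension property holds either for products or
for iterates;
\item the convergence condition of Section 3 holds.
\end{enumerate}
Then $\cC$ has a natural structure of vertex tensor category of central
charge $c$, in which the bifunctor attached to $P(z)$ is the $P(z)$-tensor
product. For $|z_1|>|z_2|>|z_1-z_2|>0$, the associativity isomorphism carries
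\[
(w_1\bx_{P(z_1-z_2)}w_2)\bx_{P(z_2)}w_3\quad\mbox{to}\quad
w_1\bx_{P(z_1)}(w_2\bx_{P(z_2)}w_3).
\]
In particular, $\cC$ is a braided tensor category.
\end{theo}
\pf By Lemma \ref{either} and Proposition \ref{inC}, Theorem \ref{braided}
applies. The rest of the proof is topological, and uses markings as in the
theory of modular functors \cite[Chapter 5]{BK}.

By the coherence theorem for balanced categories \cite{JS}, we may suppress
brackets, and each ribbon braid induces a natural isomorphism between the
correspondingly ordered tensor products. This assignment respects
composition and cabling (the substitution of a ribbon braid, possibly
empty, for a ribbon). We normalize it so that a clockwise half turn of two
ribbons gives $\cR$ and a clockwise full twist of one ribbon gives $\theta$.

For $Q\in K(n)$, let $\Sigma_Q$ be the compact surface obtained by replacing
each puncture by its circle of tangent directions. These circles are
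parametrized by the local coordinates. Let $\Sigma_n$ be a disc with $n$ round
holes centered on the real axis. A {\em marking} of $Q$ is an isotopy class
of orientation-preserving homeomorphisms $\Sigma_n\to\Sigma_Q$ which respect
the boundary parametrizations and send the outer circle to the negatively
oriented puncture. The mapping class group of $\Sigma_n$ is the ribbon braid
group, so two markings differ by a unique ribbon braid.

A marking orders the punctures, from right to left, and so defines a tensor
product of $n$ modules in that order. A change of marking gives a natural
isomorphism between two such products, and these isomorphisms compose
transitively. Choose one marking for each $Q$, and let $\bx_Q$ be its tensor
product. For $P(1)$ and for the identity element choose the evident
markings. For $P(z)$ choose the marking transported from $P(1)$ along the
path $e^{t\log z}$, $0\le t\le1$. With the intertwining map $\Y_\bx(z)$, the
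functor $\bx_{P(z)}$ is the $P(z)$-tensor product, by Lemma \ref{hom}.

Markings can be transported along paths, and they are unaffected by
relabelling. They can also be sewn. Indeed, sewing removes collars of two
boundary circles and glues what remains, so $\Sigma_{Q_1\infty_iQ_2}$ is the
union of $\Sigma_{Q_1}$ and $\Sigma_{Q_2}$ along these circles, canonically up to
isotopy. Likewise, $\Sigma_m$ glued into a hole of $\Sigma_n$ becomes
$\Sigma_{n+m-1}$ on sliding the holes along the real axis. This operation is
associative and commutes with transport. Changing the two markings by
ribbon braids changes the sewn marking by their cabling.

Define each isomorphism in the data (2)--(4) to be the change from the
transported, relabelled or sewn marking to the chosen one. By
compatibility with cabling, such an isomorphism is still a change of marking
when it is applied within a sewn expression. So any composite is the change
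from the marking of its source, transported along its path, to the marking
of its target. This proves coherence.

Finally, $P(z_1)\infty_2P(z_2)=P(z_2)\infty_1P(z_1-z_2)$. The two sewn markings
are transported from the real chamber along paths in $|z_1|>|z_2|>0$ and in
$|z_2|>|z_1-z_2|>0$, respectively, with standard local coordinates. The two
triple tensor products of elements are the continuations of the functions
$\Phi_T$ along these paths. By (\ref{mono}), the change of marking carries one
to the other. \epfv

\begin{theo}\label{main2}
Let $\cC$ be a full category of $C_1$-cofinite modules which contains $V$ and
is closed under finite direct sums and quotients. Suppose that any two
objects have a $P(z)$-tensor product in the category of all modules, and
that this product lies in $\cC$. Then the conclusion of Theorem \ref{main}
holds.
\end{theo}
\pf Proposition \ref{cof} gives the convergence and extension conditions. It
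also shows that $\cZ$ is an intertwining operator with values in a module, so
the factorization condition holds. Thus Theorem \ref{braided} applies, and
the preceding proof applies unchanged. \epfv

By Miyamoto's theorem that tensor products of $C_1$-cofinite modules exist
and are $C_1$-cofinite \cite{Miy1}, Theorem \ref{main2} includes the category of
all $C_1$-cofinite modules, which is treated in \cite{H4}.

\begin{rema}{\rm
Theorem \ref{main2} contains \cite[Theorem 7.2]{HLZ1} if closure under tensor
products is understood as above. It also contains that theorem if tensor
products are required to be universal only in $\cC$, provided that complex
weights are admitted in hypothesis (2) of Theorem \ref{main}. In that case
the contragredients of the finitely generated submodules of any $W'$ lie in
$\cC$ and separate the points of $W$, so universality in $\cC$ implies
universality among all modules.

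With universality only in $\cC$ and with real weights only, the statement is
false. Let $V$ be the rank one Heisenberg algebra with its standard conformal
vector, and let $F_\lambda$ be the Fock module of lowest weight $\lambda^2/2$.
Let $\cC$ consist of the modules of finite length with real weights. Its
objects are $C_1$-cofinite, and each has only finitely many independent
vectors below any given weight. Hypotheses (1) and (2) hold, the tensor
product in $\cC$ being the summand with real weights of the usual one. But
$(1+i)^2/2$ is not real, so
\[
(F_1\bx F_i)\bx F_{-i}=0,\qquad F_1\bx(F_i\bx F_{-i})=F_1.
\]
Theorem \ref{main} is not affected, since here the exponent of
$(z_1-z_2)^i$ violates hypothesis (3).}
\end{rema}

\begin{thebibliography}{HLZ2}

\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., {\em Lectures on Tensor
Categories and Modular Functors}, Amer. Math. Soc., 2001.

\bibitem[CL]{CL} E. A. Coddington and N. Levinson, {\em Theory of Ordinary
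Differential Equations}, McGraw-Hill, 1955.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Hom functor and the
associativity of tensor products of modules for vertex operator algebras,
arXiv:q-alg/9603029.

\bibitem[FHL]{FHL} I. B. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, {\em Mem. Amer. Math.
Soc.} {\bf 104} (1993), no. 494.

\bibitem[Gu]{Gu} V. Gurarie, Logarithmic operators in conformal field theory,
{\em Nuclear Phys.} {\bf B410} (1993), 535--549.

\bibitem[H1]{H1} Y.-Z. Huang, A theory of tensor products for module
categories for a vertex operator algebra, IV, {\em J. Pure Appl. Algebra}
{\bf 100} (1995), 173--216.

\bibitem[H2]{H2} Y.-Z. Huang, {\em Two-Dimensional Conformal Geometry and
Vertex Operator Algebras}, Birkh\"auser, 1997.

\bibitem[H3]{H3} Y.-Z. Huang, Differential equations and intertwining
operators, arXiv:math/0206206.

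\bibitem[H4]{H4} Y.-Z. Huang, $C_1$-cofiniteness and vertex tensor categories,
arXiv:2509.20737.

\bibitem[HL1]{HL1} Y.-Z. Huang and J. Lepowsky, Tensor products of modules for
a vertex operator algebra and vertex tensor categories,
arXiv:hep-th/9401119.

\bibitem[HL2]{HL2} Y.-Z. Huang and J. Lepowsky, A theory of tensor products
for module categories for a vertex operator algebra, I--III,
arXiv:hep-th/9309076, hep-th/9309159, q-alg/9505018.

\bibitem[HLZ1]{HLZ1} Y.-Z. Huang, J. Lepowsky and L. Zhang, A logarithmic
generalization of tensor product theory for modules for a vertex operator
algebra, {\em Internat. J. Math.} {\bf 17} (2006), 975--1012.

\bibitem[HLZ2]{HLZ2} Y.-Z. Huang, J. Lepowsky and L. Zhang, Logarithmic tensor
category theory, I--VIII, arXiv:1012.4193, 1012.4196--1012.4199, 1012.4202,
1110.1929, 1110.1931.

\bibitem[JS]{JS} A. Joyal and R. Street, Braided tensor categories, {\em Adv.
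Math.} {\bf 102} (1993), 20--78.

\bibitem[Li]{Li} H. Li, An analogue of the Hom functor and a generalized
nuclear democracy theorem, arXiv:q-alg/9706012.

\bibitem[Mil]{Mil} A. Milas, Weak modules and logarithmic intertwining
operators for vertex operator algebras, {\em Contemp. Math.} {\bf 297}
(2002), 201--225.

\bibitem[Miy1]{Miy1} M. Miyamoto, $C_1$-cofiniteness and fusion products of
vertex operator algebras, arXiv:1305.3008.

\bibitem[Miy2]{Miy2} M. Miyamoto, Associativity of fusion products of
$C_1$-cofinite $\N$-gradable modules of vertex operator algebra,
arXiv:2105.01851.

\bibitem[Mo]{Mo} Y. Moriwaki, Vertex operator algebra and parenthesized braid
operad, arXiv:2209.10443.

\bibitem[N]{N} W. Nahm, Quasi-rational fusion products, {\em Internat. J.
Modern Phys.} {\bf B8} (1994), 3693--3702.

\bibitem[T]{T} K. Tanabe, A generalization of intertwining operators for
vertex operator algebras, arXiv:1603.01326.

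\end{thebibliography}

\end{document}
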